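\documentclass[12pt,notitlepage]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}
\title{TeV-scale constraints on the thick-brane potential of a neutron mirror for an arbitrary radion coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a thick brane with more than two extra dimensions, gravity gives a neutron inside a mirror of density $\rho$ the potential energy $-Cm\rho$, where $C$ is the sum of a graviton term and a radion term. Rocha and Dahia obtained from the quantum bouncer a limit equivalent to $C<9.9$ GeV$^{-4}$. Colliders restrict the graviton term severely, but the best limit we know on an independent radion term is $0.083$ GeV$^{-4}$, from muonic helium.

We show that, through the QCD trace anomaly, the radion term changes both single and double Higgs production, and that no value of the curvature--Higgs coupling hides it from both. At lowest order in the exchange, published LHC results give $C<6\times10^{-11}$ GeV$^{-4}$ for every $\delta>2$ and any radion strength, provided the brane is much thinner than $(600\ \mathrm{GeV})^{-1}$. This improves the neutron bound by eleven orders of magnitude and raises the radion energy scale from 18 GeV to 3.5 TeV. For thicker branes, recent hydrogen data give $C<0.021$ GeV$^{-4}$.
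\end{abstract}

\section{Introduction}

In theories with large extra dimensions \cite{ADD}, the Standard Model (SM) lives on a brane while gravity spreads through $\delta$ further directions. Gravity then grows faster than Newton's law at short distances, and many laboratory systems have been used to look for this growth.

One of them is the quantum bouncer, an ultracold neutron bound above a mirror by the Earth's field \cite{Nes}. For an infinitely thin brane its level shifts are finite only when $\delta\le4$ \cite{Buisseret}. Rocha and Dahia \cite{RD} removed this restriction by giving the brane a width $\sigma$. They found that, for every $\delta>2$, the experiment limits $G_D/\sigma^{\delta-2}$, where $G_D$ is the higher-dimensional gravitational constant. The associated energy scale must exceed a value of order 1 GeV.

Searches for virtual gravitons at colliders reach many TeV \cite{CMSll,CMSjj}. The interest of a low-energy bound, as stressed in Refs.~\cite{RD,DL}, lies in the radion. This scalar part of the metric may be altered by the stabilization mechanism or by bulk scalars, so its coupling is treated as a free parameter. It couples to the trace of the energy-momentum tensor, and therefore acts fully on slow matter but hardly at all on fast quarks and leptons. The strongest limit we know on its contact interaction is $\Lambda_r>18$ GeV, which Dahia and Lemos \cite{DL} obtained from muonic helium. A statistical analysis of neutron scattering lengths \cite{NPP} also limits contact forces, but less strongly. Thus the anomalous potential of a neutron mirror has so far been allowed to reach about one percent of the Fermi potential.

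The trace is not small in every high-energy process, however. Giudice, Rattazzi and Wells \cite{GRW2} showed that gravitational scalars couple to gluons through the trace anomaly, and to the Higgs sector with a strength that depends on an unknown curvature coupling $\xi$. These couplings have been used for the invisible Higgs width \cite{GRW2}, for the Randall--Sundrum radion and its mixing with the Higgs boson \cite{GRW2,CGK,Chak}, and for vector-boson scattering \cite{HKM,FG}. We take them from that literature.

Here we apply them to the contact interaction that the neutron feels. The obstacle is $\xi$, because the effect on Higgs couplings vanishes at $\xi=0$ and the growth of scattering amplitudes with energy is suppressed at $\xi=1/6$. We combine single and double Higgs production so that $\xi$ drops out, and obtain a bound on the whole mirror potential that is nine orders of magnitude stronger than the muonic helium one. We also improve the best low-energy bound by a factor of four. If the radion has exactly its Einstein coupling, the known graviton limits remain stronger than ours. Our results concern the general case, for which the neutron and atomic bounds were proposed.

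We use $\hbar=c=1$ and the brane signature $(+,-,-,-)$.

\section{The Quantum Bouncer and the quantity it constrains}

The vertical motion of a neutron of mass $m$ above a mirror filling $z<0$ is governed by
\begin{equation}
\mathcal H=-\frac{1}{2m}\frac{d^2}{dz^2}+mgz\,\theta(z)+U_F\,\theta(-z)+U_A(z).
\label{ham}
\end{equation}
Here $U_F\simeq10^{-7}$ eV is the Fermi potential of glass and $U_A$ is the anomalous gravitational energy. Deep inside the mirror $U_A$ tends to a constant, which we write as
\begin{equation}
U_{A,int}=-C\,m\rho .
\label{defC}
\end{equation}
For $\rho=2.5$ g/cm$^3=1.08\times10^{-17}$ GeV$^4$ we have $m\rho=1.01\times10^{-17}$ GeV$^5$. The main result of Ref.~\cite{RD} is the condition $|U_{A,int}|<U_F$, that is,
\begin{equation}
C<9.9\ \mathrm{GeV}^{-4}.
\label{old}
\end{equation}

Measuring the optical potential more accurately would not sharpen this limit, because only the sum $U_F+U_{A,int}$ is observed. Nuclear calculations fitted to nucleon scattering do not separate the two terms either, since the fit absorbs any new contact force. We therefore look for processes that depend on the same constant $C$ and whose SM part is known independently.

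\section{Graviton and Radion Exchange in Thick Branes}

We adopt the model of Ref.~\cite{RD}. The confined fields have the energy-momentum tensor $T_{AB}=\delta_A^\mu\delta_B^\nu\,T_{\mu\nu}(x)f(w)$, with one normalized profile $f\ge0$ in the transverse coordinates $w$. The profile is concentrated in a region of diameter $d$, much smaller than the compactification radius. Its shape is arbitrary.

In the harmonic gauge, a mode of transverse momentum $k$ and brane momentum $q$ responds to the source with the factor $16\pi G_D/(k^2-q^2)$. Eliminating the metric perturbation from the quadratic action gives
\begin{equation}
\mathcal L=\frac{S(q^2)}{2}\left(T_{\mu\nu}T^{\mu\nu}-\frac{T^2}{\delta+2}\right),\qquad
S(q^2)=8\pi G_D\int\frac{d^\delta k}{(2\pi)^\delta}\frac{|\tilde f(k)|^2}{k^2-q^2-i0},
\label{exchange}
\end{equation}
where $T=T^\mu_{\ \mu}$. For $\delta>2$ the Fourier transform of $1/k^2$ is $\Gamma(\delta/2)|w|^{2-\delta}/[2\pi^{\delta/2}(\delta-2)]$, so
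\begin{equation}
S\equiv S(0)=\frac{4\pi}{(\delta-2)\pi^{\delta/2}}\frac{G_D}{\sigma^{\delta-2}},\qquad
\frac1{\sigma^{\delta-2}}=\Gamma(\delta/2)\int\frac{f(w)f(w')}{|w-w'|^{\delta-2}}\,d^\delta w\,d^\delta w' .
\label{S}
\end{equation}
This is the width used in Ref.~\cite{DL}. It becomes that of Ref.~\cite{RD} if the test particle is placed at $w=0$.

For $q^2\ne0$ the integrand in (\ref{S}) is multiplied by $2(y/2)^\nu K_\nu(y)/\Gamma(\nu)$, with $\nu=\delta/2-1$ and $y=\sqrt{-q^2}\,|w-w'|$. This factor is $e^{-y}$ for $\delta=3$, $1+O(y^2\ln y)$ for $\delta=4$, and $1+O(y^2)$ for $\delta\ge5$. Hence one constant $S$ describes every process with $|q^2|d^2\ll1$, whatever the profile.

Following Ref.~\cite{DL}, we separate the radion part of (\ref{exchange}) and multiply it by a free factor $\eta\ge0$:
\begin{equation}
\mathcal L=\frac S2\left(T_{\mu\nu}T^{\mu\nu}-\frac12T^2\right)+\frac{C_r}{2}\,T^2,\qquad
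C_r=\frac{\eta\,\delta}{2(\delta+2)}\,S\equiv\frac{(2\pi)^5}{\Lambda_r^4}.
\label{L}
\end{equation}
Einstein gravity has $\eta=1$. The scale $\Lambda_r$ is the one defined in Eqs.~(11) and (12) of Ref.~\cite{DL}. A radion mass would change the relation between $C_r$ and $G_D$, but not the bounds on $C_r$ derived below.

\subsection{The potential of the mirror}

For slow matter $T_{\mu\nu}T^{\mu\nu}=T^2=\rho^2$. Equation (\ref{L}) then gives the two-body potential
\begin{equation}
V(\vec r)=-C\,m_1m_2\,\delta^3(\vec r),\qquad
C=\frac S2+C_r=\frac{2\pi(\delta+2+\eta\delta)}{(\delta^2-4)\pi^{\delta/2}}\,\frac{G_D}{\sigma^{\delta-2}} .
\label{C}
\end{equation}
This is the constant in (\ref{defC}).\footnote{For $\eta=1$ the coefficient in (\ref{C}) is $\sqrt\pi$ times the coefficient $\beta$ printed in Ref.~\cite{RD}. Its radion part agrees with Ref.~\cite{DL}. We compare all bounds through $C$, so the difference plays no role.}

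The dependence on $z$ also follows from (\ref{exchange}). Write $C=\int d\mu(k)$, with the positive measure $d\mu\propto|\tilde f|^2d^\delta k/k^2$. For a planar source each mode has the Green function $e^{-k|z-z'|}/2k$. Integrating it over $z'<0$ gives
\begin{equation}
U_A(z)=-m\rho\int d\mu(k)\times
\begin{cases}
\tfrac12e^{-kz}, & z\ge0,\\[2pt]
1-\tfrac12e^{kz}, & z<0 .
\end{cases}
\end{equation}
Thus $-Cm\rho\le U_A\le0$ everywhere. By the min-max principle, the shift of every bound level of (\ref{ham}) obeys
\begin{equation}
-Cm\rho\le\Delta E_n\le0 .
\label{levels}
\end{equation}
A bound on $C$ therefore controls both the optical potential and the spectrum of the bouncer.

\subsection{The radion interaction at the weak scale}

Let $H$ be the Higgs doublet and $h$ the Higgs boson, with $v=246$ GeV and $m_h=125$ GeV. The brane action may contain the term $-\xi RH^\dagger H$. We set $\chi=6\xi$, so that $\chi=0$ is minimal coupling and $\chi=1$ is conformal coupling. The trace is \cite{GRW2,CDJ}
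\begin{align}
T&=T_m-(\partial h)^2+2m_h^2h^2+\chi\,\square(H^\dagger H)+T_g+\dots,\label{trace}\\
T_m&=\sum_\psi m_\psi\bar\psi\psi-2M_W^2W^+_\mu W^{-\mu}-M_Z^2Z_\mu Z^\mu,\qquad
T_g=-\frac{7\alpha_s}{8\pi}\,G^a_{\mu\nu}G^{a\mu\nu}.\nonumber
\end{align}
The dots stand for terms with more fields and for the electroweak anomaly, which we do not need. The term in $\chi$ vanishes at zero momentum transfer, so $C$ does not depend on $\chi$.

We use two standard facts. The first is the Higgs equation of motion,
\begin{equation}
(\square+m_h^2)h=-\frac{T_m}{v}-\frac{3m_h^2}{2v}h^2+\dots
\label{eom}
\end{equation}
The second is that, for two gluons of invariant mass $\sqrt s$, the top-quark loop amounts to the replacement \cite{Djouadi}
\begin{equation}
m_t\bar tt\to-\frac{\alpha_s}{12\pi}F(s)\,G^a_{\mu\nu}G^{a\mu\nu},\qquad
F=\frac{3\tau}2\left[1+(1-\tau)\arcsin^2\frac1{\sqrt\tau}\right],
\label{loop}
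\end{equation}
with $\tau=4m_t^2/s$ and $m_t=172.5$ GeV. For $\tau<1$ the squared arcsine becomes $-\frac14\big[\ln\frac{1+\sqrt{1-\tau}}{1-\sqrt{1-\tau}}-i\pi\big]^2$. At the Higgs mass, $F=1.03$.

We work to first order in the dimensionless parameter
\begin{equation}
\epsilon=C_rv^2m_h^2=C_r\times9.47\times10^8\ \mathrm{GeV}^4 .
\label{eps}
\end{equation}

\subsubsection{Couplings of one Higgs boson}

At first order the equation of motion may be used inside the operator $T^2$. Since $H^\dagger H=(v+h)^2/2$, Eqs.~(\ref{trace}) and (\ref{eom}) give
\begin{equation}
T=-\chi vm_h^2h+(1-\chi)T_m+T_g+\dots
\label{reduced}
\end{equation}
The square of the first term only renormalizes $m_h$. The cross terms are
\begin{equation}
\frac{C_r}2T^2\supset-\chi\epsilon\,\frac hv\left[(1-\chi)T_m+T_g\right].
\end{equation}
The SM coupling is $-(h/v)T_m$. The couplings relative to their SM values are therefore
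\begin{equation}
\kappa_W=\kappa_Z=\kappa_\psi=1+\chi(1-\chi)\epsilon,\qquad
\frac{\kappa_g}{\kappa_W}=1+\frac{21}{2F(m_h^2)}\,\chi\epsilon .
\label{kappa}
\end{equation}
The large factor $21/2$ is the ratio of $7/8\pi$ in $T_g$ to $1/12\pi$ in (\ref{loop}).

\subsubsection{Production of two Higgs bosons}

The effect (\ref{kappa}) disappears at $\chi=0$, so a second observable is needed. The radion adds to $gg\to hh$ the amplitude
\begin{equation}
\mathcal A_r=C_r\,\langle hh|T|0\rangle\langle0|T|gg\rangle .
\label{Ar}
\end{equation}
The terms $-(\partial h)^2+2m_h^2h^2$ contribute $(s-2m_h^2)+4m_h^2$ to the first matrix element. From (\ref{eom}),
\[
\langle hh|H^\dagger H|0\rangle=1+\frac{3m_h^2}{s-m_h^2}=\frac{s+2m_h^2}{s-m_h^2}.
\]
Since $\square\to-s$, the sum factorizes:
\begin{equation}
\langle hh|T|0\rangle=(s+2m_h^2)(1-\hat\chi),\qquad \hat\chi=\frac{\chi s}{s-m_h^2}.
\label{Thh}
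\end{equation}
In the gluon matrix element, Eq.~(\ref{eom}) turns $\chi v\,\square h$ into $-\hat\chi T_m$. Using (\ref{loop}),
\begin{equation}
\langle0|T|gg\rangle=-\frac{\alpha_s}{8\pi}\,b(s)\,\langle0|G^a_{\mu\nu}G^{a\mu\nu}|gg\rangle,\qquad
b=7+\tfrac23(1-\hat\chi)F(s).
\label{Tgg}
\end{equation}

No parton distributions are needed to obtain a cross section. The same gluon operator produces a narrow SM-like Higgs boson of mass $M=\sqrt s$, with coefficient $\alpha_sF/12\pi v$, and that cross section $\sigma_H(M)$ is tabulated. The ratio of $\mathcal A_r$ to its amplitude has modulus $|3vC_rb\,\langle hh|T|0\rangle/2F|$. The one-body phase space is $2\pi\delta(s-M^2)$. That of two identical bosons is $\beta_h/16\pi$, with $\beta_h=(1-4m_h^2/s)^{1/2}$. Hence $\mathcal A_r$ alone gives
\begin{equation}
\frac{d\sigma_r}{dM}=\epsilon^2(1-\hat\chi)^2\,\frac{|b|^2}{49}\,W(M),\qquad
W=\frac{441\,M\beta_h}{64\pi^2v^2}\,\frac{\sigma_H(M)}{|F|^2}\left(\frac{M^2}{m_h^2}+2\right)^2 .
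\label{dsigma}
\end{equation}
This relation is exact at leading order in QCD. As is usual, we take the QCD corrections, which come mainly from the common initial state, to be the same for both processes.

\section{New Constraints}

Throughout this section we assume that no other new interaction cancels the effects of (\ref{L}). We first give a bound that uses only atomic energies, and then the main bound.

\subsection{Hydrogen and muonic hydrogen}

For a lepton $\ell$ bound to a proton, the potential (\ref{C}) has the same form as the finite-size term $\frac{2\pi}3\alpha r_p^2\,\delta^3(\vec r)$. Spectroscopy therefore returns the apparent radius
\begin{equation}
r_\ell^2=r_p^2-\frac{3\,C\,m_\ell m_p}{2\pi\alpha}.
\end{equation}
Dahia and Lemos proposed this effect as an explanation of the proton radius puzzle \cite{DL16}. The true radius cancels in the difference
\begin{equation}
r_e^2-r_\mu^2=\frac{3\,C\,(m_\mu-m_e)m_p}{2\pi\alpha}=0.251\ \mathrm{fm}^2\times\frac{C}{\mathrm{GeV}^{-4}} .
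\end{equation}
The most precise hydrogen value is now $r_e=0.8406(15)$ fm \cite{Mai}, and muonic hydrogen gives $r_\mu=0.84060(39)$ fm \cite{Pachucki}. Then $r_e^2-r_\mu^2=0.0000(26)$ fm$^2$, and at two standard deviations
\begin{equation}
C<0.021\ \mathrm{GeV}^{-4},\qquad\Lambda_r>26\ \mathrm{GeV}.
\label{atomic}
\end{equation}
This holds for any brane much thinner than the proton. It is about 470 times stronger than (\ref{old}).

For comparison, Ref.~\cite{DL} allows a shift of 4.4 meV in muonic helium, where the finite-size coefficient is 106.2 meV/fm$^2$. For that ion $3m_\mu m_\alpha/4\pi\alpha=0.502$ fm$^2$\,GeV$^4$, so its limit is $0.083$ GeV$^{-4}$.

\subsection{The LHC bound}

We now suppose that $d\ll(600\ \mathrm{GeV})^{-1}$. This is the expected situation, because SM fields confined in such a brane have excitations of mass of order $1/d$ and none has been seen.

The graviton term is already known to be tiny. Dilepton production is insensitive to the radion, whose coupling is proportional to the lepton mass. In the convention $S=4\pi/\Lambda_T^4$ \cite{GRW1}, it requires $\Lambda_T>7$ TeV \cite{CMSll}, so
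\begin{equation}
S/2<3\times10^{-15}\ \mathrm{GeV}^{-4}.
\label{grav}
\end{equation}
This is negligible in what follows, and it remains to bound $C_r$.

\subsubsection{Single Higgs production}

We use the Run 2 fits in which the gluon and photon couplings are free. ATLAS finds $\kappa_g=0.95\pm0.07$ and $\kappa_W=1.05\pm0.06$ \cite{ATLASh}. CMS finds $\kappa_g=0.92\pm0.08$ and $\kappa_W=1.02\pm0.08$ \cite{CMSh}. Only the ratio is needed. It is unaffected by Higgs decays into bulk modes, which would rescale all visible rates equally.

Moving the two couplings by two standard deviations in opposite directions, we find that each experiment separately gives $0.64<\kappa_g/\kappa_W\le1.20$. Equation (\ref{kappa}) then yields
\begin{equation}
-0.036<\chi\epsilon<0.020 .
\label{single}
\end{equation}
If $\chi\le-2/3$ or $\chi\ge0.37$, this already implies $\epsilon<0.055$.

\subsubsection{Double Higgs production}

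Let now $-2/3<\chi<0.37$. We count only pairs with $400\le M\le600$ GeV, so that nothing is assumed about higher energies. Table~\ref{tab1} lists the ingredients of (\ref{dsigma}). The function $W$ is nearly linear, and Simpson's rule gives $\int W\,dM=508$ pb.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$M$ (GeV) & $\sigma_H$ (pb) & $F$ & $|F|^2$ & $\beta_h$ & $W$ (pb/GeV)\\
\hline
400 & 9.52 & $1.73+0.50i$ & 3.25 & 0.781 & 1.58\\
500 & 4.54 & $1.32+1.08i$ & 2.91 & 0.866 & 2.52\\
600 & 2.01 & $0.88+1.20i$ & 2.21 & 0.909 & 3.58\\
\hline
\end{tabular}
\caption{Evaluation of Eq.~(\ref{dsigma}). The values of $\sigma_H$ are the NNLO+NNLL gluon-fusion cross sections at 13 TeV \cite{YR4}.}
\label{tab1}
\end{table}

In this window $1<s/(s-m_h^2)<1.11$, so
\begin{equation}
\epsilon(1-\hat\chi)\ge\epsilon'\equiv\epsilon-1.11\max(\chi\epsilon,0)\ge0 .
\label{epsprime}
\end{equation}
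Also $1-\hat\chi>0$ and $\mathrm{Re}\,F>0$, and therefore $|b|\ge7$. It follows that
\begin{equation}
\sigma_r\ge508\ \mathrm{pb}\times\epsilon'^{\,2}.
\label{lower}
\end{equation}

The full amplitude is $\mathcal A_r$ plus the top-loop amplitude. The first-order terms not contained in (\ref{Ar}) have one factor of $T$ attached to a single external Higgs boson. They change the top-loop amplitude by relative amounts of order $\chi\epsilon$ and $\chi^2\epsilon$, which are a few percent by (\ref{single}). We cover them by assigning to that amplitude, inside the window, the whole inclusive SM cross section $\sigma_{SM}=31$ fb \cite{Grazzini}. The square root of a cross section is a norm of the amplitude. Whatever the interference, the triangle inequality then gives for the total rate in the window
\begin{equation}
\sqrt{\sigma_{win}}\ge\sqrt{\sigma_r}-\sqrt{\sigma_{SM}} .
\end{equation}
Together with (\ref{lower}), a limit $\sigma_{win}<N\sigma_{SM}$ implies
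\begin{equation}
\epsilon'<0.0078\,(1+\sqrt N).
\label{double}
\end{equation}

ATLAS limits the inclusive rate to 2.9 times the SM value at 95\% confidence level \cite{ATLAShh}, assuming SM kinematics. Our events have the same initial and final states, are in the $s$ wave that dominates the SM process, and lie in the central part of the SM mass spectrum. We nevertheless take $N=10$. In other words, we assume that the search is at least 0.29 times as sensitive to these events as to an average SM event. This step is an assumption about acceptance, since we have not simulated the detector. It gives $\epsilon'<0.033$.

\subsubsection{Combination}

By (\ref{single}) and (\ref{epsprime}), $\epsilon<\epsilon'+1.11\times0.020<0.056$ in the interval $-2/3<\chi<0.37$. Outside it we found $\epsilon<0.055$. Hence
\begin{equation}
\epsilon<0.056\qquad\text{for every }\xi .
\end{equation}
Using (\ref{eps}), (\ref{grav}) and (\ref{C}), we arrive at our main result:
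\begin{equation}
\boxed{\;C=\frac{2\pi(\delta+2+\eta\delta)}{(\delta^2-4)\pi^{\delta/2}}\,\frac{G_D}{\sigma^{\delta-2}}<6\times10^{-11}\ \mathrm{GeV}^{-4},\qquad\Lambda_r>3.5\ \mathrm{TeV}.\;}
\label{main}
\end{equation}
It holds for every $\delta>2$, every $\eta\ge0$, every $\xi$ and any shape of the profile.

Reference \cite{RD} expresses its result through the scale $\Lambda=2\pi(\sigma^{\delta-2}/G_D)^{1/4}$. In Table~\ref{tab2} we convert each limit on $C$ into the value of $\Lambda$ that would give the same mirror potential with $\eta=1$. The limits printed in Ref.~\cite{RD} are 0.94, 0.69, 0.54 and 0.44 GeV. Our conversion of its inequality (\ref{old}) gives the larger values in the first row, and we compare with those. The gain in $\Lambda$ is a factor of about 640 for every $\delta$.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
 & $C$ (GeV$^{-4}$) & $\delta=3$ & $\delta=4$ & $\delta=5$ & $\delta=6$\\
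\hline
Quantum bouncer \cite{RD} & 9.9 & 4.1 & 3.0 & 2.4 & 1.9\\
Muonic helium \cite{DL} & 0.083 & 14 & 10 & 7.9 & 6.4\\
This work, Eq.~(\ref{atomic}) & 0.021 & 19 & 14 & 11 & 9.0\\
This work, Eq.~(\ref{main}) & $6\times10^{-11}$ & 2600 & 1900 & 1500 & 1200\\
\hline
\end{tabular}
\caption{Upper limits on $C$ for a free radion coupling, and the equivalent lower limits on $\Lambda$ in GeV.}
\label{tab2}
\end{table}

\subsection{Reliability of the bound}

The result depends weakly on the acceptance assumption. With $N=100$, more than thirty times the published limit, Eq.~(\ref{double}) would still give $C<1.2\times10^{-10}$ GeV$^{-4}$.

The limit is also reached before perturbative unitarity fails. At high energy the four real components of $H$ scatter with the amplitude
\[
(1-\chi)^2C_r\left(s^2\delta_{ab}\delta_{cd}+t^2\delta_{ac}\delta_{bd}+u^2\delta_{ad}\delta_{bc}\right).
\]
Its largest $s$-wave eigenvalue is $a_0=7(1-\chi)^2C_rs^2/48\pi$. In the interval of $\chi$ where Higgs pairs are used, their rate reaches our limit at $(1-\chi)^2\epsilon\le0.055$. There $a_0\le0.35$ at 600 GeV, below the unitarity value $1/2$. We estimate that higher orders could move the limit on $C$ by some tens of percent, and that on $\Lambda_r$ by a quarter as much.

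Finally, there is a check that does not involve Higgs pairs. The vector-boson part of $T_m$ equals that of $-2|D_\mu H|^2$. By (\ref{reduced}), the radion therefore generates the four-boson vertex of the operator $O_{S1}=(|D_\mu H|^2)^2$ with coefficient $2(1-\chi)^2C_r$. With the other quartic couplings of its fit left free, ATLAS bounds this coefficient by 9.82 TeV$^{-4}$ at 95\% confidence level \cite{ATLASvbs}. In units of TeV$^{-4}$ we then have $|1-\chi|\sqrt{C_r}<2.22$, while (\ref{single}) gives $\chi C_r<21.1$. Hence
\begin{equation}
C_r=\chi C_r+(1-\chi)C_r<21.1+2.22\sqrt{C_r},
\end{equation}
which yields $C_r<3.5\times10^{-11}$ GeV$^{-4}$ for every $\xi$. This supports (\ref{main}) with different data. We do not adopt the smaller number, because ATLAS finds no interval for $O_{S1}$ once unitarity is imposed.

\section{Final Remarks}

The quantity that the quantum bouncer constrains in a thick brane is the strength $C$ of a contact interaction between masses. Its radion part had been limited only by low-energy experiments. We have shown that this part also changes the gluon coupling of the Higgs boson in proportion to $6\xi$, and produces Higgs pairs with an amplitude nearly proportional to $1-6\xi$. The two effects cannot vanish together, and this leads to Eq.~(\ref{main}).

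For a glass mirror, treated as a continuous medium as in Ref.~\cite{RD}, the bound means that
\begin{equation}
|U_A(z)|\le Cm\rho<7\times10^{-19}\ \mathrm{eV}
\end{equation}
at every height, compared with $10^{-7}$ eV in that work. By (\ref{levels}), no level of the bouncer moves by more than this amount, for any $\delta>2$. Gravity resonance spectroscopy resolves energies of order $10^{-15}$ eV \cite{qB}. An anomaly found at that level could not be attributed to this model, even with an enhanced radion.

Equation (\ref{main}) has limitations. It combines several limits, each taken at about 95\% confidence or more conservatively, and does not come from a joint fit. Like the bounds it improves, it is a lowest-order result. It does not cover a strongly coupled theory that softens the interaction below 600 GeV, or a very thick brane. In those cases Eq.~(\ref{atomic}) should be used. Both bounds also assume the common profile $f(w)$ of the model. If different species occupy different slices of the brane \cite{AS}, each pair has its own coefficient and a separate analysis is required.

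\end{document}
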